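\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\bar u}
\newcommand{\tu}{\tilde u}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\BMO}{\mathrm{BMO}}

\title{Nonlinear stability of periodic traveling waves of viscous conservation laws without localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
{\bf Mathematics Subject Classification}: 35B35, 35B10, 35L65.
\end{center}

\begin{abstract}
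Johnson and Zumbrun proved that diffusively spectrally stable periodic waves of viscous conservation laws on the line are nonlinearly stable under small $L^1\cap H^K$ perturbations. We remove the localization assumption, for any number of conservation laws. It suffices that the perturbation be small in $L^\infty$ and that its phase and integrated mass be small in $\BMO$. The solution then converges to a modulated wave at rate $t^{-1/2}$ in mean square, and at rate $(\log t/t)^{1/2}$ uniformly. Examples show that the logarithm is necessary, that the phase can become unbounded, and that $\BMO$ cannot be replaced by any H\"older class. The main step is a Carleson estimate on hyperbolically scaled boxes, which comes from the transversality of the characteristic families.
\end{abstract}

\section{Introduction}

Perturbations of a periodic traveling wave of a viscous system of conservation laws decay at best diffusively. They are carried by several slow modes, one for the phase and one for each conserved quantity, and in dimension one the quadratic interactions of these modes are critical. Johnson and Zumbrun \cite[Theorem 1.1]{JZ1} showed that spectral stability in the sense of Schneider \cite{S} nevertheless implies nonlinear stability under small perturbations in $L^1\cap H^K$. Here we show that \emph{no spatial decay of the perturbation is needed, provided that its phase and integrated mass have small mean oscillation}, and we find the optimal rate of decay in this class.

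The paper \cite{JZ1} followed the treatment of dimensions $d\ge3$ by Oh and Zumbrun \cite{OZ}. Its assumption that the zero eigenvalue is semisimple was removed in \cite{JZ2}. Johnson, Noble, Rodrigues and Zumbrun \cite{JNRZ} allowed an initial phase with integrable derivative, and described the large-time behavior by a viscous Whitham system. In all of these one-dimensional results, the initial phase and integrated mass have small \emph{total variation}. For doubly periodic waves, see Rodrigues and Wheeler \cite{RW}.

For reaction--diffusion systems, de Rijk \cite{dR} proved stability under small bounded perturbations, using $L^\infty$ estimates and the Cole--Hopf transformation. Alexopoulos and de Rijk \cite{AdR} extended this to large phase modulations. Hilder, de Rijk and Schneider \cite{HRS} applied $L^\infty$ methods to the Ginzburg--Landau equation and to a variant of it with one conservation law. In \cite{dR,AdR} there is a single slow mode, and the Cole--Hopf transformation removes the critical nonlinearity. With several modes it leaves cross terms of size $t^{-1}$, and among them are the resonant triads of Majda and Rosales \cite{MR}. Controlling these terms for all time is the problem solved below.

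\subsection{Equations and assumptions}

Consider
\begin{equation}\label{pde}
u_t+f(u)_x=u_{xx}+g(u),\qquad u\in\R^n,\quad x\in\R,
\end{equation}
where the first $r$ components of $g$ vanish identically, $0\le r\le n$. We write $u^c$ for the first $r$ components of $u$. The systems of \cite{JZ1} are those with $r=n$. Let $\bu$ be a nonconstant periodic traveling wave. After a change of frame and a rescaling, it is stationary and has period one. Set
\[
Lv=v_{xx}-(df(\bu)v)_x+dg(\bu)v,\qquad L_\xi=e^{-i\xi x}Le^{i\xi x},\qquad |\xi|\le\pi,
\]
where $L$ acts on $L^2(\R)$ and $L_\xi$ on $1$-periodic functions. We assume:
\begin{itemize}
\item[(H1)] $f,g\in C^5$.
\item[(D1)] $\sigma(L)\subset\{\operatorname{Re}\lambda<0\}\cup\{0\}$.
\item[(D2)] $\operatorname{Re}\sigma(L_\xi)\le-c\xi^2$ for some $c>0$ and all $|\xi|\le\pi$.
\item[(D3)] Zero is an eigenvalue of $L_0$ of algebraic multiplicity $N:=r+1$.
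\end{itemize}
The $N$ small eigenvalues of $L_\xi$ then have the form $\lambda_j(\xi)=-ia_j\xi+o(\xi)$; see the proof of Lemma \ref{spec}. Our last assumption is strict hyperbolicity:
\begin{itemize}
\item[(H2)] The speeds $a_1,\dots,a_N$ are distinct.
\end{itemize}
For $r=n$, (D1)--(D3) are the stability conditions of \cite{JZ1} in the form given to them in \cite{JNRZ}, without semisimplicity. Our (H2) is called (H3) in both papers.

\subsection{Main results}

Given initial data $\tu_0$ and a Lipschitz phase $\psi_0$, define the \emph{integrated mass}
\[
m_0(y)=\int_0^{y+\psi_0(y)}\tu_0^c\,dx-\int_0^y\bu^c\,dx .
\]
When $\psi_0=0$ this is a primitive of the conserved part of the perturbation. Let $h_I$ be the mean of $h$ on an interval $I$, and let $[h]_{\BMO}=\sup_I|h-h_I|_I$. We measure the data by
\begin{equation}\label{E0}
E_0=|\tu_0(\cdot+\psi_0)-\bu|_{L^\infty}+|\psi_0'|_{L^\infty}+[\psi_0]_{\BMO}+[m_0]_{\BMO}.
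\end{equation}

\begin{theorem}\label{main}
Assume (H1)--(H2) and (D1)--(D3). There are $c,C>0$ such that, if $E_0>0$ is sufficiently small, the solution $\tu$ of \eqref{pde} with data $\tu_0$ is global and has the following properties. There is a phase $\psi$, with $|\psi(\cdot,0)-\psi_0|\le CE_0$, such that $v(y,t)=\tu(y+\psi(y,t),t)-\bu(y)$ satisfies
\begin{equation}\label{sup}
|(v,\psi_y,\psi_t)(t)|_{L^\infty}\le CE_0\Big(\frac{\log(2+t)}{1+t}\Big)^{1/2},\qquad t\ge0.
\end{equation}
On every interval $I$ of length $1+t$,
\begin{equation}\label{mean}
\Big(\frac1{|I|}\int_I|(v,\psi_y,\psi_t)|^2dy\Big)^{1/2}\le\frac{CE_0}{(1+t)^{1/2}},
\qquad
\frac1{|I|}\int_Ie^{c|\psi-\psi_I|/E_0}dy\le C .
\end{equation}
If the two $\BMO$ seminorms in \eqref{E0} are replaced by $L^\infty$ norms, then also
\begin{equation}\label{bounded}
|\psi(t)|_{L^\infty}\le CE_0+CE_0^2\log(2+t),
\qquad
\frac1{|I|}\int_Ie^{c|\tu-\bu|/E_0}dx\le C .
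\end{equation}
\end{theorem}

\begin{remark}
The theorem applies to the data of \cite{JZ1,JZ2,JNRZ} in dimension one, and needs no derivatives of the perturbation. It also applies to:
\begin{itemize}
\item $\tu_0=\bu+m'$, for any $m$ small in $W^{1,\infty}$;
\item mean-zero perturbations of any period that are small in $L^1\cap L^\infty$ over one period, with constants independent of the period;
\item $\tu_0=(1+h')\,\bu(\cdot+h)$ with $|h'|_{L^\infty}+[h]_{\BMO}$ small. Here $h$ may oscillate at infinity or grow logarithmically.
\end{itemize}
\end{remark}

For localized data there is no logarithm in \eqref{sup}, and $\tu-\bu$ stays uniformly small \cite{JZ1,JZ2}. One might hope for the same conclusions here, or for a class of data in which $m_0$ grows like a small power. The next theorem rules out all three. By an \emph{extension} of a wave we mean a system of the form \eqref{pde}, with additional conserved unknowns $p$, that reduces to the given system when $p=0$, and for which $(p,u)=(0,\bu)$ again satisfies (H1)--(H2) and (D1)--(D3).

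\begin{theorem}\label{sharp}
Let $\bu$ satisfy (H1)--(H2) and (D1)--(D3). In what follows $\psi_0=0$, $\eps>0$ is any sufficiently small number, and $c,C>0$ do not depend on $\eps$.
\begin{itemize}
\item[(a)] There is an extension by three conservation laws that admits data with $E_0+|m_0|_{L^\infty}\le C\eps$ and
\[
\limsup_{t\to\infty}\,(t/\log t)^{1/2}|p(t)|_{L^\infty}\ge c\eps^2 .
\]
Thus no choice of phase improves the rate in \eqref{sup}.
\item[(b)] If $r=0$, there is an extension by one conservation law that admits data with $E_0+|m_0|_{L^\infty}\le C\eps$ for which $|\psi(t)|_{L^\infty}\ge c\eps^2\log t$ for large $t$, and $\sup_t|\tu(t)-\bu|_{L^\infty}\ge c$.
\item[(c)] For every $\beta\in(0,1]$ there is an extension for which the data satisfying
\[
|\tu_0-(0,\bu)|\le C\eps,\qquad |m_0(x)-m_0(y)|\le C\eps|x-y|^\beta
\]
produce solutions of arbitrarily large $L^\infty$ norm.
\end{itemize}
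\end{theorem}

The extensions in (a) and (c) preserve the property $r=n$. Waves satisfying the hypotheses exist, for example the Eckhaus-stable rolls of the Ginzburg--Landau equation \cite{CEE}, for which $r=0$.

\subsection{Discussion and open problems}

We first reduce \eqref{pde}, by a version of the modulation scheme of \cite{JZ1,JNRZ}, to a system
\[
(\partial_t+a_j\partial_y-\mu_j\partial_y^2)Q_j=\Gamma_j(q)+O(t^{-4/3}),\qquad q=Q_y,
\]
where the $\Gamma_j$ are quadratic forms and the data are small in $\BMO$. If the speeds were equal, this would be the setting of Koch and Tataru \cite{KT}, who control $|q|^2\,dy\,dt$ as a Carleson measure on parabolic boxes. With distinct speeds, a parabolic box that follows one family keeps meeting new waves of the other families, and its Carleson mass can grow like $\log t$. We use boxes of size $R\times R$ instead.

On such boxes, a transversal interaction estimate in the spirit of Bianchini and Bressan \cite{BB} shows that each family feels the others only through their energy on a window of length $t$. By the Carleson bound, the sum of these energies over dyadic times is exponentially integrable in space. An exponential change of unknown and the Feynman--Kac formula then give back the Carleson bound with a better constant. The examples combine the triad resonance of \cite{MR,JMR} with an accumulation over many scales like that of Bourgain and Pavlovi\'c \cite{BP}.

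We do not treat dimension two. We also leave open whether the coefficient of $(\log t/t)^{1/2}$ in \eqref{sup} can be lowered from $E_0$ to $E_0^2$ for large $t$, as Theorem \ref{sharp}(a) would permit.

\section{Linearized estimates}

\subsection{The critical modes}

Write $\langle a,b\rangle=\int_0^1a\cdot b$, without conjugation. For small $\xi$, let $\Pi(\xi)$ be the spectral projection of $L_\xi$ for its $N$ small eigenvalues. The next lemma comes from \cite{JZ2,JNRZ}. We give the proof in our normalization.

\begin{lemma}\label{spec}
For small $\xi$ the $\lambda_j$ are analytic, and $\lambda_j(\xi)=-ia_j\xi-\mu_j\xi^2+O(\xi^3)$ with $a_j\in\R$ and $\mu_j>0$. Moreover $\Pi(\xi)=\sum_j\Phi_j(\xi)\langle\tilde\Phi_j(\xi),\cdot\rangle$, with right and left eigenfunctions
\[
\Phi_j(\xi)=\beta_j\bu'+i\xi\,\Phi_j^1(\xi),\qquad
\tilde\Phi_j(\xi)=\frac{c_j}{i\xi}+\tilde\Phi_j^1(\xi).
\]
Here $\beta_j\in\R$ and $c_j\in\R^r\times\{0\}$ are constants, and $\Phi_j^1$, $\tilde\Phi_j^1$ are analytic in $\xi$.
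\end{lemma}

\begin{proof}
The constant coordinate vectors $\mathbf e_1,\dots,\mathbf e_r$ lie in the left kernel of $L_0$ and annihilate $\bu'\in\ker L_0$. By (D3), the generalized kernels therefore have dual bases $(v_l)_{l=0}^r$ and $(\tilde v_l)_{l=0}^r$ with $v_0=\bu'$ and $\tilde v_l=\mathbf e_l$ for $l\ge1$. Continue these bases analytically in $\xi$ \cite{K}, and let $M_{lm}(\xi)=\langle\tilde v_l,L_\xi v_m\rangle$.

At $\xi=0$, the column $m=0$ and the rows $l\ge1$ of $M$ vanish. For $l\ge1$ we also have
\[
M_{l0}'(0)=i\langle\mathbf e_l,2\bu''-f(\bu)'\rangle=0 .
\]
Hence the matrix of $L_\xi$ in the basis $(v_0,i\xi v_1,\dots,i\xi v_r)$ is $-i\xi A(\xi)$, with $A$ analytic. The eigenvalues of $A(0)$ are the $a_j$. By (H2), $A(\xi)$ can be diagonalized analytically, and this gives eigenfunctions of the stated form. By (D2), applied to both signs of $\xi$, the $a_j$ are real. All choices can thus respect the symmetry $\overline{L_\xi}=L_{-\xi}$. Then $\mu_j$ is real, and it is positive by (D2).
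\end{proof}

\subsection{Low-frequency bounds}

Fix an even cutoff $\chi(\xi)$ with small support, equal to one near zero. Fix a second one, $\tilde\chi$, equal to one near $\operatorname{supp}\chi$. For a symbol $a(\xi,y)$ that is smooth in $\xi$ and periodic in $y$, put
\begin{align*}
a(D)h(x)&=\frac1{2\pi}\iint e^{i\xi(x-y)}\tilde\chi(\xi)a(\xi,x)h(y)\,d\xi\,dy,\\
a^*h(x)&=\frac1{2\pi}\iint e^{i\xi(x-y)}\chi(\xi)a(\xi,y)\cdot h(y)\,d\xi\,dy .
\end{align*}
The kernels decay faster than any power of $|x-y|$, so these operators act on functions of polynomial growth. Any operator $K$ with such a kernel satisfies
\begin{equation}\label{freeze}
|K(bh)-h\,Kb|_{L^\infty}\lesssim|b|_{L^\infty}|h'|_{L^\infty}.
\end{equation}
The function $a^*h$ has spectrum in $\operatorname{supp}\chi$. If $h$ is $1$-periodic, then $a^*h$ is the constant $\langle a(0),h\rangle$.

Given $h$ and a primitive $m$ of $h^c$, define
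\[
\cT_j(h,m)=\chi(D)(c_j\cdot m)+(\tilde\Phi_j^1)^*h .
\]
Let $\Pi_\chi$ be the operator with Bloch symbol $\chi(\xi)\Pi(\xi)$. Lemma \ref{spec} gives
\begin{equation}\label{proj}
\Pi_\chi h=\sum_j\Phi_j(D)\cT_j(h,m).
\end{equation}
This holds first for compactly supported $h$ and $m$, and then by truncation for those of polynomial growth. On functions with spectrum in $\operatorname{supp}\chi$ we have $L\Phi_j(D)=\Phi_j(D)\lambda_j(D)$ and
\begin{equation}\label{heat}
|\partial_y^le^{t\lambda_j(D)}h|_{L^\infty}\lesssim(1+t)^{-l/2}|h|_{L^\infty},\qquad l\ge0 .
\end{equation}
To prove \eqref{heat}, apply $|K|_{L^1}^2\lesssim|\hat K|_{L^2}|\hat K'|_{L^2}$ to $\hat K=\tilde\chi\,\xi^le^{t(\lambda_j+ia_j\xi)}$.

\subsection{High-frequency bounds}

Below, $C^s$ denotes the usual space of bounded H\"older functions.

\begin{lemma}\label{hf}
Suppose that $(\partial_t-L)z=(1-\Pi_\chi)(G_y+H)$ for $t\ge1$, and that $z(1)=(1-\Pi_\chi)(h-\bu'\psi_1)$. Then, for some $c>0$,
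\[
|z(t)|_{C^{3/2}}\lesssim e^{-ct}\big(|h|_{C^2}+|\psi_1'|_{C^1}\big)+\sup_{1\le s\le t}e^{-c(t-s)}|(G,H)(s)|_{C^{1/2}} .
\]
\end{lemma}

\begin{proof}
The operators $L_\xi$ are uniformly sectorial. By (D1)--(D3) and the resolvent formula, $e^{tL_\xi}(1-\chi\Pi)$ and its $\xi$-derivatives are $O(e^{-ct})$ from $L^1_{\rm per}$ to $C^2_{\rm per}$ for $t\ge1$. The same holds after composition with $\partial_y$ on the right. Integrate by parts in $\xi$ in the Bloch representation. It follows that, for $t\ge1$, the kernels of $e^{tL}(1-\Pi_\chi)$ and $e^{tL}(1-\Pi_\chi)\partial_y$, and their first two $x$-derivatives, are $O(e^{-ct}(1+|x-y|)^{-10})$.

Since $(1-\Pi_\chi)\bu'=0$, the argument for \eqref{freeze} bounds the contribution of $\bu'\psi_1$ in terms of $\psi_1'$. It also gives $|z(1)|_{C^2}\lesssim|h|_{C^2}+|\psi_1'|_{C^1}$.

It remains to treat time lags at most one. There $\Pi_\chi$ is smoothing and $L$ is a lower-order perturbation of $\partial_y^2$, so it suffices to know that
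\[
\Big|\int_0^\tau e^{(\tau-s)\partial_y^2}G_y(s)\,ds\Big|_{C^{3/2}}\lesssim\sup_s|G(s)|_{C^{1/2}},\qquad \tau\le1 .
\]
This follows from the Littlewood--Paley description of $C^s$, because the time integral gains a factor $2^{-2k}$ at frequency $2^k$.
\end{proof}

\section{Reduction to a modulation system}

\subsection{Nonlinear perturbation equations}

For a phase $\psi$ with $|\psi_y|<1$, set $J=1+\psi_y$, $U(y,t)=\tu(y+\psi,t)$ and $w=JU-\bu$. By the chain rule, \eqref{pde} is equivalent to
\[
w_t+\big(f(U)-\psi_tU-U_y/J\big)_y=Jg(U).
\]
The linear part of this equation in $(w,\psi)$ is $(\partial_t-L)w$ when $\psi=0$. It vanishes when $w=(\bu\psi)_y$, since $\tu=\bu$ is a solution for every choice of $\psi$. The equation can therefore be written
\begin{equation}\label{pert}
(\partial_t-L)\big(w-(\bu\psi)_y\big)=G_y+H,\qquad
(G,H)=\mathcal F(y,w,w_y,\psi_y,\psi_{yy},\psi_t).
\end{equation}
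Here $H^c=0$. The function $\mathcal F$ is $C^4$, periodic in $y$, and at least quadratic in its other arguments.

We use the time interval $[0,1]$ to smooth the data. Let $\psi_1$ be a mollification of $\psi_0$ at unit scale, so that $|\psi_1-\psi_0|_{L^\infty}+|\psi_1'|_{C^3}\lesssim E_0$. Set $\psi=\psi_1$ for $t\le1$.

\begin{lemma}\label{init}
For small $E_0$ the solution exists on $[0,1]$, and $|w|\lesssim E_0$ there. The function $w_1=w(1)$ satisfies $|w_1|_{C^2}\lesssim E_0$, and $w_1^c$ has a primitive $m_1$ with $|m_1-m_0|_{L^\infty}\lesssim E_0$.
\end{lemma}

\begin{proof}
Fix $y_0$ and let $x_0=y_0+\psi_0(y_0)$. The difference between $\tu$ and the exact solution $\bu(\cdot-\psi_0(y_0))$ is initially $O(E_0(1+|x-x_0|))$. As long as $\tu$ stays in a fixed bounded set, Duhamel's formula for the heat equation propagates this bound for $t\le1$. Since $y_0$ is arbitrary, the solution exists on $[0,1]$. Interior parabolic estimates show that, near $x_0$, the $l$th derivative of the difference is $O(E_0t^{-l/2})$ for $l\le2$.

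Finally, $(f(\bu)-\bu')^c$ is constant, and the flux $(f(\tu)-\tu_x)^c$ differs from this constant by $O(E_0t^{-1/2})$. Integrating the conservation laws in time gives the assertion on $m_1$.
\end{proof}

\subsection{Integral representation}

Put $h_1=w_1-(\bu\psi_1)'$. Given $(G,H)$, define $Q_j$ and $z$ for $t\ge1$ by
\begin{equation}\label{scheme}
\begin{aligned}
(\partial_t-\lambda_j(D))Q_j&=\cN_j:=\cT_j(G_y+H,G^c),& Q_j(1)&=\cT_j(h_1,m_1-\bu^c\psi_1),\\
(\partial_t-L)z&=(1-\Pi_\chi)(G_y+H),& z(1)&=(1-\Pi_\chi)h_1 .
\end{aligned}
\end{equation}
Write $q_j=\partial_yQ_j$. By \eqref{freeze}, $Q_j(1)=c_j\cdot m_1+b_j\psi_1+O(E_0)$ for some constants $b_j$, and
\begin{equation}\label{Qdata}
[Q(1)]_{\BMO}+|q(1)|_{L^\infty}\lesssim E_0 .
\end{equation}
Let $\psi_*=\psi_1+\sum_j\beta_jQ_j(1)$. Its derivatives are $O(E_0)$. By \eqref{proj} we have $h_1=\bu'\sum_j\beta_jQ_j(1)+O(E_0)$, so $\bu'\psi_*=O(E_0)$. As $\bu'\not\equiv0$, it follows that $|\psi_*|_{C^4}\lesssim E_0$. Now define
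\begin{equation}\label{psi}
\psi=-\sum_j\beta_jQ_j+e^{1-t}\psi_*,\qquad
w=\sum_j\Phi_j^1(D)q_j+z+\bu\psi_y+e^{1-t}\bu'\psi_* .
\end{equation}
Then $w-(\bu\psi)_y=\sum_j\Phi_j(D)Q_j+z$. Hence the first equation in \eqref{pert} holds, and $(w,\psi)(1)=(w_1,\psi_1)$.

The second equation in \eqref{pert} is a fixed point problem for $(G,H)$. A solution of it yields a bounded weak solution of \eqref{pde}, which is $\tu$ by uniqueness. Set
\[
Z=(q,w,w_y,\psi_y,\psi_{yy},\psi_t),\qquad \eta=1/20 .
\]
Our iteration hypothesis is
\begin{equation}\label{boot}
|Z(t)|_{C^{1/2}}\le\delta t^{-1/2+\eta}\quad\text{for }1\le t\le T,\qquad E_0\le\delta\le\delta_0,
\end{equation}
where $\delta_0$ is small. Constants will not depend on $T$ or $\delta$.

\begin{lemma}\label{local}
There is $C_1\ge1$ with the following property. A solution satisfying \eqref{boot} extends to $[1,T+1]$, and the bound in \eqref{boot} holds there with $C_1\delta$ in place of $\delta$. There is a solution on $[1,2]$ satisfying that bound with $\delta=C_1E_0$.
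\end{lemma}

\begin{proof}
By \eqref{heat} and Lemma \ref{hf}, the data and the values of $(G,H)$ before time $T$ contribute $O(\delta T^{-1/2+\eta})$ to $|Z|_{C^{1/2}}$ on $[T,T+1]$. The values of $(G,H)$ on $[T,T+1]$ contribute through a bounded linear operator on $L^\infty([T,T+1];C^{1/2})$. Since $\mathcal F$ is quadratic, the contraction principle applies. The interval $[1,2]$ is treated in the same way, using \eqref{Qdata}.
\end{proof}

\subsection{The quadratic system}

Let $\cL_j=\partial_t+a_j\partial_y-\mu_j\partial_y^2$.

\begin{lemma}\label{reduce}
There are quadratic forms $\Gamma_j$ on $\R^N$ with the following property. Let $\omega(t)$ be either $t^\eta$ or $\log(2+t)$. Suppose that $|Z(t)|_{C^{1/2}}\lesssim\delta\omega t^{-1/2}$ on $[1,T]$, with $E_0\le\delta\le\delta_0$. Then
\begin{equation}\label{model}
\cL_jQ_j=\Gamma_j(q)+\rho_j,\qquad |q_y|\lesssim\delta\omega^2t^{-1},\qquad |\rho|+|\rho_y|\lesssim\delta t^{-4/3}.
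\end{equation}
Moreover,
\begin{equation}\label{slave}
|Z|\lesssim|q|+\delta\omega^2t^{-1}\ \text{ pointwise},\qquad
|Z|_{C^{1/2}}\lesssim|q|_{L^\infty}+\delta\omega^2t^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
By the hypothesis and Lemma \ref{hf}, the norms $|(G,H)|_{C^{1/2}}$, $|\cN|_{C^1}$ and $|z|_{C^{3/2}}$ are $O(\delta\omega^2/t)$. With \eqref{psi}, this gives the second bound in \eqref{slave}.

Put $\ell(t)=|q_y(t)|_{L^\infty}+\delta\omega^2/t$. By \eqref{psi} and \eqref{freeze}, $Z=\mathbf Z(y)q+O(\ell)$ for a periodic matrix $\mathbf Z$. Therefore $(G,H)$ is a quadratic form in $q$ with periodic coefficients, up to an error $O(\delta\omega t^{-1/2}\ell)$. The map $(G,H)\mapsto\cN_j$ has a rapidly decaying kernel and sends periodic functions to constants. Another use of \eqref{freeze} gives
\[
|\cN_j-\Gamma_j(q)|_{W^{1,\infty}}+|\partial_y\cN_j|_{L^\infty}\lesssim\delta\omega t^{-1/2}\ell(t),
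\]
where $\Gamma_j$ has constant coefficients. The derivative bounds follow from Bernstein's inequality, since $\cN_j$ and $\Gamma_j(q)$ have bounded spectrum.

For $t\ge2$, apply Duhamel's formula to $(\partial_t-\lambda_j(D))q_j=\partial_y\cN_j$ on an interval of length $t/(2\omega^2)$ ending at $t$. By \eqref{heat},
\[
\ell(t)\lesssim\delta\omega^2/t+\delta\sup_{[t/2,t]}\ell .
\]
For $t\le2$ we have $\ell\lesssim\delta$. Hence $\ell\lesssim\delta\omega^2/t$ for all $t\le T$, which proves the bound on $q_y$ and the first bound in \eqref{slave}. Duhamel's formula on $[t/2,t]$ now gives
\[
|q_{yy}|\lesssim\delta\omega^3t^{-3/2}\log(2+t)\lesssim\delta t^{-4/3}.
\]
Finally, $\rho_j=\cN_j-\Gamma_j(q)+(\lambda_j(D)+a_j\partial_y-\mu_j\partial_y^2)Q_j$. The last term and its derivative are $O(|q_{yy}|_{L^\infty})$.
\end{proof}

\section{Nonlinear stability}

In Sections \ref{s:trans}--\ref{s:point} we assume \eqref{boot}, so that \eqref{model} holds with $\omega=t^\eta$. We use the weights
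\[
\kappa_{R,x}(y)=\big(1+(y-x)^2/R^2\big)^{-1}.
\]
The quantity to be controlled is
\[
X(T)=\sup_{1\le t\le T,\ x\in\R}\Big(\int|q(y,t)|^2\kappa_{t,x}\,dy+\frac1t\int_1^t\!\!\int|q(y,s)|^2\kappa_{t,x}\,dy\,ds\Big).
\]
For $k\ge0$ with $R=2^k\le T$, let $I_k=[R,2R]\cap[1,T]$, and let $I_{-1}=\emptyset$. Define
\[
e_k(x)=\frac1R\int_{I_{k-1}\cup I_k}\int|q|^2\kappa_{R,x}\,dy\,dt+\delta^2R^{-1/4}.
\]
Then
\begin{equation}\label{ek}
e_k\lesssim X+\delta^2,\qquad e_k(x')\lesssim e_k(x)\big(1+|x-x'|^2/R^2\big).
\end{equation}

\subsection{Transversality estimates}\label{s:trans}

Fix $R=2^k$ and consider times in $I_{k-1}\cup I_k$. Put
\[
\Xi=\sum_{i\ne l}|q_iq_l|,\qquad
d=\frac{|q|^2}R+|q_y|^2+\Xi^2+\delta^2R^{-9/4},\qquad
\bar d(x,t)=\int d\,\kappa_{R,x}\,dy .
\]
Differentiating \eqref{model} and multiplying by $2q_j$ gives
\begin{equation}\label{energy}
\cL_j(q_j^2)=-2\mu_j(\partial_yq_j)^2+\partial_yS_j+O\big(|q_y|(\Xi+|\rho|)\big),\qquad
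|S_j|\lesssim|q|^3+|q||\rho| .
\end{equation}
Indeed, $q_j\partial_y(q_j^2)$ is a derivative, and $q_j\partial_y(q_l^2)=O(|q_y|\Xi)$ for $l\ne j$. In $q_j\partial_y(q_iq_l)$ with $i\ne l$, and in $q_j\partial_y\rho_j$, we move the derivative onto $q_j$. In particular $\cL_j(q_j^2)=\partial_yS_j+O(d)$.

Introduce the local primitive
\[
W_j(y,t)=\int_0^\infty e^{-h/R}q_j^2(y-h,t)\,dh,\qquad \partial_yW_j=q_j^2-W_j/R .
\]
It satisfies $W_j(x,t)\lesssim\int|q|^2\kappa_{R,x}\lesssim X$. We have $|q|^3+|S_j|+|q||q_y|+|q|^2/R\lesssim\delta^2R^{-5/4}\lesssim\bar d$. Hence $\cL_jW_j$, $\partial_y^2W_j$ and $W_j/R$ are all $O(\bar d)$, and
\begin{equation}\label{trans}
\cL_iW_j=(a_i-a_j)q_j^2+O(\bar d).
\end{equation}

\begin{lemma}\label{box}
Suppose that $X(T)\le\delta^{3/2}$. Then
\[
\sup_{t\in I_k}\int|q|^2\kappa_{R,x}\,dy+\int_{I_k}\bar d(x,t)\,dt\lesssim e_k(x).
\]
\end{lemma}

\begin{proof}
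For $k=0$ this follows from \eqref{boot} and \eqref{model}. For $k\ge1$, let $\Theta=\vartheta(t)\kappa_{R,x}(y)$, where $\vartheta$ increases linearly from $0$ to $1$ on $I_{k-1}$ and equals $1$ on $I_k$. Let
\[
A=\sup_t\int\Theta|q|^2dy+\iint\Theta d .
\]
Test \eqref{energy} against $\Theta$, whose derivatives are $O(\kappa_{R,x}/R)$. Young's inequality gives
\[
A\lesssim e_k(x)+\iint\Theta\,\Xi^2 .
\]
To bound the last term, take $i\ne j$ and integrate the identity
\[
\Theta q_i^2\,\cL_iW_j=\cL_i(\Theta q_i^2W_j)-W_j\,\cL_i(\Theta q_i^2)+2\mu_i\,\partial_y(\Theta q_i^2)\,\partial_yW_j .
\]
The first term on the right contributes $O(XA)$. In the second we use \eqref{energy} and integrate $\partial_yS_i$ by parts. Both $S_i\,\partial_y(\Theta W_j)$ and $\partial_y(\Theta q_i^2)\,\partial_yW_j$ are $O(\delta^2R^{-9/4}\kappa_{R,x})$, because $5/2-5\eta=9/4$. So the right side contributes $O(XA+e_k(x))$.

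On the left we use \eqref{trans}. Splitting $\R$ into intervals of length $R$ shows that
\[
\int|q(y,t)|^2\kappa_{R,x}(y)\kappa_{R,y}(y')\,dy\lesssim X\kappa_{R,x}(y').
\]
Hence $\iint\Theta q_i^2\bar d\lesssim XA$. Since $a_i\ne a_j$, we obtain $\iint\Theta\,\Xi^2\lesssim XA+e_k(x)$. As $X$ is small, $A\lesssim e_k(x)$.
\end{proof}

A \emph{forward $i$-path} is a diffusion $Y_t$ with space-time generator $\partial_t+a_i\partial_y+\mu_i\partial_y^2$. A \emph{backward $i$-path} runs toward smaller times and has generator $-\cL_i$. Let
\[
V_i=\sum_{j\ne i}q_j^2 .
\]

\begin{lemma}\label{path}
Suppose that $X(T)\le\delta^{3/2}$. Start a forward or backward $i$-path from $x$ at a time in $I_k$. Let $A_k$ be the integral of $V_i(Y_t,t)$ over the part of $I_k$ that the path traverses. Then
\begin{equation}\label{first}
\E A_k\lesssim e_k(x).
\end{equation}
This remains true if a drift of size $O(\delta R^{-1/2+\eta})$ is added. If $\nu>0$ and $\nu(X+\delta^2)$ is sufficiently small, then
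\begin{equation}\label{expo}
\E e^{\nu A_k}\le e^{C\nu e_k(x)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $j\ne i$. By \eqref{trans} and the bounds preceding it, the generator applied to $W_j$ is $\pm(a_i-a_j)q_j^2+O(\bar d)$, with or without the added drift. Also $\E\,\kappa_{R,Y_t}\lesssim\kappa_{R,x}$, because $\E|Y_t-x|^2\lesssim R^2$. It\^o's formula and Lemma \ref{box} give \eqref{first}.

For \eqref{expo} we use the argument of Khas'minskii \cite{Kh}. Order the times in the $l$-fold integral $A_k^l$ and apply the Markov property. By \eqref{first} and \eqref{ek},
\[
\E A_k^l\le l!\,C^le_k(x)(X+\delta^2)^{l-1}.
\]
Summing the exponential series gives the claim.
\end{proof}

\subsection{The Carleson estimate}

We need exponential integrability of the data and of $\sum_ke_k$. The John--Nirenberg inequality \cite{JN} states that the mean of $\exp(c|h-h_I|/[h]_{\BMO})$ on $I$ is at most $2$, for an absolute constant $c>0$. Means on the dilates $2^lI$ differ from $h_I$ by $O(l[h]_{\BMO})$. In view of \eqref{Qdata}, we can therefore fix a small $\theta\in(0,1)$ such that, with $\Lambda=\theta/\delta$,
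\begin{equation}\label{JN}
\int\exp\big(2\Lambda|Q_i(y,1)-c_{i,R,x}|\big)\kappa_{R,x}(y)\,dy\lesssim R\qquad\text{for all }R>0,\ x\in\R .
\end{equation}
Here $c_{i,R,x}$ is the mean of $Q_i(1)$ on $[x-R,x+R]$.

\begin{lemma}\label{sum}
Let $2^m\le T$, and let $\nu(X+\delta^2)$ be sufficiently small. Then the mean of $\exp(\nu\sum_{k\le m}e_k)$ on any dyadic interval of length $2^m$ is at most $2$.
\end{lemma}

\begin{proof}
Let $\bar e_k$ be the function that equals $\sup_Ie_k$ on each dyadic interval $I$ of length $2^k$. By \eqref{ek}, $\bar e_k\lesssim e_k$. If $I$ has center $x_I$ and length $2^l\ge2^k$, then $2^{-k}\int_I\kappa_{2^k,x}\,dx\lesssim\kappa_{2^l,x_I}$. So the definition of $X$ gives
\[
\Big(\sum_{k\le l}\bar e_k\Big)_I\le C(X+\delta^2)\qquad\text{for dyadic }I\text{ with }|I|=2^l\le T .
\]
Expand $(\sum_{k\le m}\bar e_k)^p$, order the indices, and sum over the smallest index first. The remaining factors are constant on dyadic intervals of the next scale, so the last estimate applies at each step. The $p$th moment is therefore at most $p!\,C^p(X+\delta^2)^p$, and the lemma follows.
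\end{proof}

\begin{proposition}\label{carleson}
Under \eqref{boot} we have $X(T)\lesssim\delta^2$, and
\begin{equation}\label{cosh}
\int\cosh\big(\Lambda(Q_i(y,t)-c_{i,R,x})\big)\kappa_{R,x}\,dy\lesssim R,\qquad 1\le t\le R\le T .
\end{equation}
\end{proposition}

\begin{proof}
The function $X$ is continuous, since $q$ is bounded and uniformly Lipschitz in time. Also $X(1)\lesssim\delta^2$. By continuous induction it suffices to prove the assertions under the assumption $X(T)\le\delta^{3/2}$. Then $\Lambda(X+\delta^2)\lesssim\delta^{1/2}$. So \eqref{expo} and Lemma \ref{sum} apply when $\nu$ is any fixed multiple of $\Lambda$.

Fix $i$, $x$ and $R\le T$. Write $\kappa=\kappa_{R,x}$ and $\varphi=\cosh(\Lambda(Q_i-c_{i,R,x}))$. By \eqref{model},
\[
\cL_i\varphi\le C\Lambda\big(q_i^2+V_i+\delta t^{-4/3}\big)\varphi-\mu_i\Lambda^2q_i^2\varphi .
\]
Since $\Lambda$ is large and $\varphi\ge1$, it follows that
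\begin{equation}\label{sub}
\cL_i\varphi+\tfrac12\mu_i\Lambda^2q_i^2\le\cV\varphi,\qquad \cV:=C\Lambda\big(V_i+\delta t^{-4/3}\big).
\end{equation}
Let $\Psi$ solve $\cL_i\Psi=\cV\Psi$ with $\Psi(1)=\varphi(1)$. The potential $\cV$ is bounded and $\varphi$ grows at most exponentially in $y$, so the comparison principle gives $\Psi\ge\varphi$. Consequently $\cL_i(\Psi-\varphi)\ge\frac12\mu_i\Lambda^2q_i^2$. Testing against $\kappa$ yields
\begin{equation}\label{test}
\Lambda^2\int_1^R\!\!\int q_i^2\kappa\,dy\,dt\lesssim\sup_{1\le t\le R}\int\Psi(y,t)\kappa\,dy .
\end{equation}
We claim that the right side is $O(R)$.

By the Feynman--Kac formula, with forward $i$-paths starting from $y$ at time one,
\[
\int\Psi(y,t)\kappa\,dy=\int\varphi(y,1)\,\E_y\Big[\kappa(Y_t)\exp\int_1^t\cV(Y_s,s)\,ds\Big]dy .
\]
Let $\nu$ be a fixed multiple of $\Lambda$, and let sums run over $2^k\le R$. By \eqref{expo} and the Markov property,
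\[
\E_y\exp\sum_k\big(2\nu A_k-2C\nu e_k(Y_{2^k})\big)\le1 .
\]
The Cauchy--Schwarz inequality then gives
\[
\E_y\exp\Big(\nu\sum_kA_k\Big)\le\Big(\E_y\exp\Big(2C\nu\sum_ke_k(Y_{2^k})\Big)\Big)^{1/2}.
\]
By \eqref{ek}, $e_k(Y_{2^k})\lesssim e_k(y)$ unless $|Y_{2^k}-y|>(|a_i|+1)2^k$. This event has probability at most $2e^{-c2^k}$, so the number of such exceptional $k$ has bounded exponential moments. Each exceptional $k$ contributes $O(\delta^{1/2})$ to the exponent. Hence
\[
\E_y\exp\Big(\nu\sum_kA_k\Big)\lesssim\exp\Big(C\nu\sum_ke_k(y)\Big).
\]
The term $\Lambda\delta t^{-4/3}$ in $\cV$ has bounded integral, and $\E_y\kappa(Y_t)^2\lesssim\kappa(y)^2$. Therefore
\[
\int\Psi(y,t)\kappa\,dy\lesssim\int\varphi(y,1)\exp\Big(C\Lambda\sum_ke_k(y)\Big)\kappa\,dy\lesssim R .
\]
The last step uses the Cauchy--Schwarz inequality, \eqref{JN} and Lemma \ref{sum}.

This proves the claim, and with it \eqref{cosh}. By \eqref{test}, the space-time integral in the definition of $X$ is $O(\Lambda^{-2})=O(\delta^2)$. Thus $e_k\lesssim\delta^2$, and Lemma \ref{box} bounds the other term in $X$.
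\end{proof}

\subsection{Pointwise decay}\label{s:point}

We record two oscillation bounds for $t\ge2$. Since $\Lambda|q|\le1$, estimate \eqref{cosh} implies
\begin{equation}\label{osc1}
|Q(y,t)-Q(x,t)|\lesssim\delta\log t,\qquad |x-y|\le t .
\end{equation}
Next, \eqref{sub} holds with any constant $\bar c$ in place of $c_{i,R,x}$. Apply the Feynman--Kac formula along backward paths from $(y,t)$, and use \eqref{expo} with $e_k\lesssim\delta^2$. This gives
\begin{equation}\label{FK}
e^{\Lambda|Q_i(y,t)-\bar c|}\lesssim t^{C\Lambda\delta^2}\big(\E\,e^{2\Lambda|Q_i(Y_1,1)-\bar c|}\big)^{1/2}.
\end{equation}
Take for $\bar c$ the mean of $Q_i(1)$ on the interval of radius $\sqrt t$ about $x-a_i(t-1)$. By \eqref{JN}, the expectation is $O(1+|x-y|^2/t)$. Hence
\begin{equation}\label{osc2}
|Q(y,t)-Q(x,t)|\lesssim P(t)+\delta|x-y|t^{-1/2},\qquad P(t):=\delta+\delta^2\log t .
\end{equation}

\begin{proposition}\label{decay}
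Under \eqref{boot} we have $|Z(t)|_{C^{1/2}}\le C_2\delta\,t^{-1/2}(\log(2+t))^{1/2}$ on $[1,T]$.
\end{proposition}

\begin{proof}
By \eqref{slave} it suffices to estimate $q$. By \eqref{boot} we need only consider large times.

\emph{Step 1: comparison with a scalar equation.} Consider a time interval $[R,2R]\subset[2,T]$. Let $\tilde Q_j$ be $Q_j$ minus its mollification in $y$ at scale $R$. By \eqref{osc1} and \eqref{model},
\[
|\tilde Q_j|\lesssim\delta\log R,\qquad
|\partial_y\tilde Q_j-q_j|+|\partial_y^2\tilde Q_j|+|\cL_j\tilde Q_j|\lesssim\delta R^{-1+2\eta}.
\]
Since $\cL_lq_l=O(\delta R^{-4/3})$, the product rule gives
\begin{equation}\label{normal}
\cL_l(q_l\tilde Q_j)=(a_l-a_j)q_lq_j+O(\delta^2R^{-5/4}).
\end{equation}
Fix $i$, and write $\Gamma_i(q)=\gamma q_i^2+q_i\sum_{j\ne i}\gamma_jq_j+O(V_i)$. Put
\[
Q^*=Q_i-\sum_{j\ne i}\frac{\gamma_j}{a_i-a_j}\,q_i\tilde Q_j .
\]
Then $Q^*=Q_i+O(\delta^2)$ and $Q^*_y=q_i+O(\delta^2R^{-1+2\eta}\log R)$. By \eqref{normal},
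\[
\cL_iQ^*=\gamma(Q_y^*)^2+O\big(V_i+\delta R^{-5/4}\big).
\]
Let $B$ solve $\cL_iB=\gamma B_y^2$ with $B(R)=Q^*(R)$. The maximum principle gives $|B_y|\lesssim\delta R^{-1/2+\eta}$. The difference $Q^*-B$ solves a linear equation with drift of size $|\gamma(Q_y^*+B_y)|$, source $O(V_i+\delta R^{-5/4})$ and zero data. Represent it along backward paths and use \eqref{first} on the at most two dyadic intervals involved. We obtain
\begin{equation}\label{close}
|Q_i-B|\lesssim\delta\qquad\text{on }\R\times[R,2R].
\end{equation}

\emph{Step 2: the slope of $B$.} Let $s\in[3R/2,2R]$ and $P=P(R)$. If $\gamma=0$, then \eqref{osc2} gives $|B_y(s)|\lesssim PR^{-1/2}$.

If $\gamma\ne0$, then $\cL_ie^{\gamma B/\mu_i}=0$. Therefore
\[
|B_y(y,s)|\lesssim R^{-1/2}\,\frac{|\E\,\zeta e^{h(\zeta)}|}{\E\,e^{h(\zeta)}},
\]
where $\zeta$ is a standard Gaussian and, by \eqref{osc2}, $|h(\zeta)|\lesssim P+\delta|\zeta|$. For $P\le1$ the quotient is $O(P)$, because $\E\zeta=0$. For $P\ge1$ it is $O(\sqrt P)$: the denominator is at least $e^{-CP}$, and the part of the numerator where $|\zeta|>C'\sqrt P$ is smaller than this if $C'$ is large. Since $\min(P,\sqrt P)\lesssim\delta(\log R)^{1/2}$,
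\begin{equation}\label{slope}
|B_y(s)|_{L^\infty}\lesssim\delta R^{-1/2}(\log R)^{1/2}\qquad\text{if }\gamma\ne0 .
\end{equation}

\emph{Step 3: the slope of $Q$.} Let $t=2R$, and let $\omega(t)$ be $\log(2+t)$ or its square root. Suppose that $|B_y|\lesssim\delta\omega t^{-1/2}$ on $[3t/4,t]$, for every $i$ and every large $t\le T$. Apply Duhamel's formula to \eqref{model} on $[t-\tau,t]$, where $\tau=t/(4\omega^2)$, and use \eqref{close} at time $t-\tau$. This gives
\[
|q(t)|_{L^\infty}\lesssim\delta\omega t^{-1/2}+\delta\tau^{-1/2}+\tau^{1/2}\Big(\sup_{[3t/4,t]}|q|_{L^\infty}^2+\delta t^{-4/3}\Big).
\]
So the continuous function $M(t)=\sup_{s\le t}s^{1/2}\omega(s)^{-1}|q(s)|_{L^\infty}$ satisfies $M\lesssim\delta+M^2$. It is $O(\delta)$ for bounded $t$, and hence for all $t\le T$.

By Step 2, the supposition holds for $\omega=\log(2+t)$. Together with \eqref{slave} and Lemma \ref{reduce}, this proves
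\begin{equation}\label{logs}
|q|\lesssim\delta t^{-1/2}\log(2+t),\qquad |q_y|\lesssim\delta t^{-1}\log^2(2+t).
\end{equation}
The proposition will follow from a second use of Step 3, once we prove \eqref{slope} for $\gamma=0$.

\emph{Step 4: the case $\gamma=0$.} Let $K_\tau=e^{\tau(\mu_i\partial_y^2-a_i\partial_y)}$, $\ell=\log t$ and $s\in[3t/4,t]$. It suffices to show that
\begin{equation}\label{goal}
|\partial_yK_{s-t/2}Q_i(t/2)|\lesssim\delta t^{-1/2}\log\ell .
\end{equation}
Expand $Q_i(t/2)$ by Duhamel's formula from time one. The initial value and $\rho_i$ contribute $O(\delta t^{-1/2})$, by \eqref{Qdata} and \eqref{model}. At source times up to $2\sqrt t$, the kernel is $O(t^{-1}\kappa_{\sqrt t,x})$ for a fixed center $x$. So by Proposition \ref{carleson}, $\Gamma_i$ contributes $O(\delta^2t^{-1/2})$ over those times.

Divide the remaining times into intervals $[R,2R]$ with $R=2^{-k}t$. By \eqref{close}, the Duhamel integral over one such interval is $O(\delta)$ in $L^\infty$ at time $2R$. So each interval contributes $O(\delta t^{-1/2})$. All but $O(\log\ell)$ of the intervals satisfy
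\begin{equation}\label{range}
t^{1/2}\ell^5\le R\le t\ell^{-5}.
\end{equation}
On these we treat the two kinds of monomials in $\Gamma_i$ separately.

For $l\ne j$, \eqref{normal} and \eqref{logs} give
\[
q_lq_j=\cL_iF_1+\partial_yF_2+O(\delta^2R^{-5/4}),\qquad |F_1|+|F_2|\lesssim\delta^2R^{-1/2}\ell^2 .
\]
This term contributes at most $C\delta^2t^{-1/2}\big(R^{-1/2}\ell^2+R^{-1/4}+(R/t)^{1/2}\ell^2\big)$.

For $j\ne i$, \eqref{energy} and \eqref{logs} give
\[
(a_i-a_j)\partial_y(q_j^2)=\cL_i(q_j^2)+\partial_yO(\delta^2R^{-5/4})+O(\delta^2R^{-2}\ell^4).
\]
So $q_j^2$ contributes at most $C\delta^2\big(R^{-1}\ell^4+t^{-1/2}R^{-1/4}\big)$.

Both bounds sum to $O(\delta^2t^{-1/2})$ over the range \eqref{range}. This proves \eqref{goal}.
\end{proof}

\subsection{Nonlinear iteration}

\begin{proof}[Proof of Theorem \ref{main}]
Choose an integer $t_*\ge2$ such that $C_1C_2(\log(2+t))^{1/2}\le t^\eta$ for $t\ge t_*$. Put $\delta=C_1^{t_*}E_0$, and take $E_0$ so small that $C_1\delta\le\delta_0$. Repeated use of Lemma \ref{local} gives \eqref{boot} with $T=t_*$.

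Suppose that \eqref{boot} holds for some $T\ge t_*$. By Lemma \ref{local}, it holds on $[1,T+1]$ with $C_1\delta$ in place of $\delta$. Proposition \ref{decay} and the choice of $t_*$ then restore the constant $\delta$ on $[T,T+1]$. So the solution is global, and Propositions \ref{carleson} and \ref{decay} hold for all times, with $\delta\lesssim E_0$.

Since $v=(w-\bu\psi_y)/(1+\psi_y)$, Proposition \ref{decay} gives \eqref{sup}. The first bound in \eqref{mean} follows from $X\lesssim\delta^2$ and \eqref{slave}. The second follows from \eqref{cosh}, \eqref{psi} and H\"older's inequality. Lemma \ref{init} covers $t\le1$.

Now suppose that $E_0$ is defined with $L^\infty$ norms. Then $Q(1)=O(E_0)$, and we may take $c_{i,R,x}=0$ and $\bar c=0$ throughout. Thus \eqref{FK} gives $|\psi|\lesssim P(t)$, and \eqref{cosh} bounds the mean of $e^{c|\psi|/E_0}$ on intervals of length $1+t$. Finally $|\tu-\bu|(y+\psi,t)\lesssim|v|+|\psi|$. The change of variables $x=y+\psi$ completes the proof of \eqref{bounded}.
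\end{proof}

\section{Sharpness}

We now prove Theorem \ref{sharp}. In each extension, the linearization is the direct sum of $L$ and operators $\partial_x^2-a\partial_x$. The new speeds $a$ differ from each other and from the $a_j$. Hypotheses (H1)--(H2) and (D1)--(D3) are therefore inherited.

\subsection{The logarithm in the decay rate}

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
Append three equations, uncoupled from $u$, with speeds $a$ and $a\pm1$ for a large $a$. Take $u=\bu$. In the frame moving with speed $a$, let the new equations be
\[
\partial_tp_\pm\pm\partial_xp_\pm=\partial_x^2p_\pm,\qquad
\partial_tp_0-\partial_x(p_0^2+p_+p_-)=\partial_x^2p_0 .
\]
Take $p_0(0)=0$. Then $p_0=\partial_xP_0$, where
\[
(\partial_t-\partial_x^2)P_0=(\partial_xP_0)^2+p_+p_-,\qquad P_0(0)=0 .
\]

We first construct data for one large time $T$. Here $\eps$ is fixed, and $O(\cdot)$ may depend on $\eps$. Let $\lambda=A\eps^2(T\log T)^{1/2}$, where $A$ is a large absolute constant. Let $s_l=4^l$ and $k_l=2^{-l}$, with $l$ restricted by $T^{3/4}\le s_l\le T^{7/8}$. Fix a nonzero $\zeta\in C_c^\infty(1,2)$ and set
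\[
p_\pm(x,0)=\eps\,\partial_x\sum_l\zeta(\mp x/s_l)\cos(k_lx)\cos(x/\lambda).
\]
The summands have disjoint supports. So these data and their primitives are bounded by $C\eps$, and $|p_\pm(x,s)|\le C\eps(1+s)^{-1/2}$.

Let $h(\sigma)=e^{-\sigma}\zeta(\sigma)$. In the strip $|x|\le T^{5/8}$, $s\le T$, freezing the slowly varying amplitudes in the heat kernel representation gives
\[
p_\pm(x,s)=-\eps\sum_lk_lh(s/s_l)\sin\big(k_l(x\mp s)\big)\cos\frac{x\mp s}\lambda+O\big(T^{-1/16}(1+s)^{-1/2}\big).
\]
Indeed, the relative errors are $O(\sqrt{s_l}/\lambda+|x|/s_l)$, and the $l$th packet is negligible in the strip unless $s$ is comparable to $s_l$. Up to an error $O(T^{-1/16}(1+s)^{-1})$, the product $p_+p_-$ is thus
\[
\frac{\eps^2}4\sum_lk_l^2h(s/s_l)^2\,(\cos2k_ls-\cos2k_lx)\Big(\cos\frac{2x}\lambda+\cos\frac{2s}\lambda\Big).
\]
Three of the four products here oscillate in $s$, with frequency at least $1/\lambda$. Let $F^{\rm osc}$ be the time integral from $0$ to $s$ of those terms. Since $\lambda/s_l\le T^{-1/5}$, repeated integration by parts gives $\partial_x^mF^{\rm osc}=O(T^{-1/16}(1+s)^{-m/2})$ for $m\le2$. To absorb the resonant product, let $b'+4b=h^2/4$ with $b(0)=0$, and put
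\[
F=F^{\rm osc}-\eps^2\cos(2x/\lambda)\sum_lb(s/s_l)\cos2k_lx .
\]
For large $T$ we have $|F|\le1$ and
\[
|F_x|\le\big(C\eps^2|\cos(2x/\lambda)|+T^{-1/17}\big)(1+s)^{-1/2}.
\]
The function $D=P_0-F$ vanishes at $s=0$ and satisfies
\[
D_s-D_{xx}=(D_x+F_x)^2+\mathcal E .
\]
Here $\mathcal E=O((1+s)^{-1})$ everywhere, with an extra factor $T^{-1/16}$ in the strip. The paths used below leave the strip with probability $O(e^{-cT^{1/4}})$, so $\mathcal E$ contributes $o(1)$ to both estimates that follow.

We first bound $D$ from above at $x_1=\pi\lambda/4$. We have
\[
(\partial_s-\partial_x^2)e^{2D}\le(4F_x^2+2\mathcal E)e^{2D},\qquad |\cos(2x/\lambda)|\le2|x-x_1|/\lambda .
\]
If $A$ is large, the Feynman--Kac formula gives
\[
e^{2D(x_1,T)}\le C\,\E\exp\Big(\frac C{A^2T}\sup_{s\le T}|Y_s-x_1|^2\Big)\le C .
\]

Next we bound $D$ from below at $x=0$. Since $D_s-D_{xx}-2F_xD_x\ge F_x^2+\mathcal E$,
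\[
D(0,T)\ge\E\int_0^TF_x(Y_s,s)^2\,ds-o(1),
\]
where $Y$ is now the backward diffusion from $(0,T)$ with drift $2F_x$. This path stays in $|x|\le\lambda/4$ with probability $1-o(1)$. Let $s\in[2s_l,3s_l]$. The function $\sum_{l'}k_{l'}b(s/s_{l'})\sin2k_{l'}x$ involves only $l'\le l$. It has period $\pi/k_l$ and mean square at least $ck_l^2$. On $[s,4s_l]$ the drift is at most $Ck_l$. So the density of $k_lY_s$ modulo $\pi$ is bounded below, by the Gaussian lower bound for diffusions with bounded drift \cite{A}. Hence $\E F_x(Y_s,s)^2\ge c\eps^4/s_l$. Summing over $l$ gives $D(0,T)\ge c\eps^4\log T$.

The two bounds imply
\begin{equation}\label{lower}
\frac{P_0(0,T)-P_0(x_1,T)}{x_1}\ge c\eps^2\Big(\frac{\log T}T\Big)^{1/2}.
\end{equation}
Finally, take $T_m\to\infty$ and add translates of the corresponding compactly supported data, with disjoint supports. Recall that $e^{P_0}=\E\exp\int p_+p_-$. By this formula, the effect of the other pieces on \eqref{lower} for the $m$th piece tends to zero as their distance from it tends to infinity. If the separations grow fast enough, \eqref{lower} holds with $c/2$ for every piece. The mean value theorem gives (a).
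\end{proof}

\subsection{Growth of the phase}

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
The given wave has a single speed $a_1$. Consider
\[
p_t+(a_1+1)p_x=p_{xx},\qquad u_t+\big(f(u)-p^2u\big)_x=u_{xx}+g(u),
\]
with data $u=\bu$ and $p=\eps\,\partial_x\sin\big((1+x^2)^{1/4}\big)$. Theorem \ref{main} applies, including \eqref{bounded}.

In Lemma \ref{spec} we may take $\Phi_1(0)=(0,\bu')$ and $\Phi_2(\xi)=(i\xi,0)$. Then $\psi=-Q_1+O(e^{-t})$. By \eqref{psi}, \eqref{logs} and the bounds $|\psi|\lesssim\log(2+t)$ and $|p_x|\lesssim1/t$,
\[
q_2(y,t)=p(y,t)+O\big(t^{-1}\log^2(2+t)\big).
\]
When $q_1=0$ and $q_2$ is constant, the quadratic source in the $u$-equation is $q_2^2\bu'$. So $\Gamma_1(0,q_2)=q_2^2$, and \eqref{model} gives
\[
\cL_1Q_1\ge\tfrac12p^2-Cq_1^2-Ct^{-4/3}.
\]
For a large constant $\Lambda_0$, independent of $\eps$, the Feynman--Kac formula yields
\[
e^{-\Lambda_0Q_1(a_1t,t)}\lesssim\E\exp\Big(-\frac{\Lambda_0}2\int_1^tp(Y_s,s)^2ds\Big).
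\]
Here $Y_s=a_1s+B_s$, where $B$ is a backward Brownian motion with $B_t=0$.

With probability $1-O(1/t)$, we have $|B_s|\le t^{3/5}$ for all $s\le t$, and $B$ varies by at most $t^{3/10}$ on time intervals of length $10\sqrt t$. On this event, for $t^{3/4}\le s\le t$, linearizing the phase of the data in the heat kernel representation gives
\[
p(Y_s,s)^2=\frac{\eps^2e^{-1/2}}{4s}\Big(\cos^2\sqrt{s-B_s}+o(1)\Big).
\]
Over one period of the cosine, $B$ varies by $o(\sqrt s)$. So $\int_1^tp(Y_s,s)^2ds\ge c\eps^2\log t$ on this event. It follows that $-\psi(a_1t,t)\ge c\eps^2\log t$ for large $t$.

By continuity, $\psi(a_1t,t)$ takes every value modulo one at arbitrarily large times. Since $v$ and $\psi_y$ tend to zero uniformly, $\tu$ locally approximates every translate of $\bu$. This gives the last assertion of (b).
\end{proof}

\subsection{Failure in H\"older classes}

\begin{proof}[Proof of Theorem \ref{sharp}(c)]
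Let $F_1=F_2=1$ and $F_l=F_{l-1}+F_{l-2}$. Choose $M$ with $\beta F_M>1$. Take speeds $b_2>b_1>\max_ja_j$, and define the others by
\[
F_lb_l=F_{l-1}b_{l-1}+F_{l-2}b_{l-2}.
\]
Each $b_l$ lies strictly between its two predecessors, so the speeds are distinct. Append the equations
\[
(\partial_t+b_l\partial_x-\partial_x^2)p_l=\partial_x(p_{l-1}p_{l-2}),\qquad 1\le l\le M,
\]
with zero right side for $l=1,2$. Take $u=\bu$. For $0<k<1$ and $\alpha=\eps k^{-\beta}$, take the data $p_1=p_2=2\alpha\,\partial_x\cos kx$ and $p_l=0$ for $l\ge3$. They satisfy the bounds in (c).

Each $p_l$ is a trigonometric polynomial in $x$. Its highest mode is driven only by the highest modes of $p_{l-1}$ and $p_{l-2}$, and the choice of $b_l$ makes this forcing resonant. By induction, that mode is
\[
iF_lk\,\alpha^{F_l}y_l(k^2t)\,e^{iF_lk(x-b_lt)},
\]
where $y_1(s)=y_2(s)=e^{-s}$ and, for $l\ge3$,
\[
y_l'+F_l^2y_l=-F_{l-1}F_{l-2}\,y_{l-1}y_{l-2},\qquad y_l(0)=0 .
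\]
Each $y_l$ has a strict sign for $s>0$. Hence $|p_M(k^{-2})|_{L^\infty}\ge c\,\eps^{F_M}k^{1-\beta F_M}$, which tends to infinity as $k\to0$.
\end{proof}

\end{document}
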